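# RECTIFIABLE CURVES AND THE SUPPORT OF SUPER-BROWNIAN MOTION WITH STABLE BRANCHING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the closed support, at a fixed time, of super-Brownian motion in $\mathbb R^d$ with $(1+\beta)$-stable branching, $0<\beta\le1$, is purely unrectifiable. If it is nonempty, this happens if and only if $d>2/\beta$. In the critical dimension $d=2/\beta$, which includes ordinary super-Brownian motion in the plane, the support has zero volume and meets any given rectifiable curve in zero length. Nevertheless, almost surely there are $C^1$ arcs that lie in the support except for an arbitrarily small proportion of their length. The arcs are built by small displacements that favor regions where the mass is growing, and the gain is estimated by a codifference. The proofs rest on the log-Laplace equation and on the reduced tree of the process.

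## 1. Introduction

Let $X=(X_t)_{t\ge0}$ be super-Brownian motion in $\mathbb R^d$, $d\ge2$, with $(1+\beta)$-stable branching, $0<\beta\le1$. This is the Markov process with values in the finite measures determined by

$$E_\mu e^{-\langle X_t,\varphi\rangle}=e^{-\langle\mu,V_t\varphi\rangle},\qquad V_t\varphi=T_t\varphi-\int_0^tT_{t-s}\big[(V_s\varphi)^{1+\beta}\big]\,ds,\tag{1.1}$$

where $\varphi\ge0$ is bounded and measurable and $T_t$ is the Brownian semigroup. The case $\beta=1$ is ordinary super-Brownian motion. General references are [9, 20, 22]. We ask whether the closed support $S_t$ of $X_t$ can meet a rectifiable curve in a set of positive length, the curve being allowed to depend on the realization. The answer is yes for $d\le2/\beta$ (Theorem 2.2) and no for $d>2/\beta$ (Theorem 2.4).

The size of $S_t$ is well understood. For $d<2/\beta$ the measure $X_t$ has a density [16]. For $d\ge2/\beta$ the support has Hausdorff dimension $2/\beta$ when it is nonempty [11]. In these dimensions a given point is almost surely not in $S_t$, because point singularities of the log-Laplace equation are removable [5]. For $d=2$, $\beta=1$, the exact Hausdorff measure is found in [18].

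Much less is known about the shape of $S_t$. It is totally disconnected in high dimensions [11], and for $d\ge4$ if $\beta=1$ [22]. For $\beta=1$ and $d\ge3$, the component of $X_t$-almost every point is trivial [1, 24]. Total disconnectedness for $d=2,3$ is a long-standing problem; see [22, 23]. None of these results decides our question, since a totally disconnected subset of a line may have positive length. As far as we know, the question has not been answered before in any dimension $d\ge2/\beta$.

The closest earlier result concerns Mandelbrot's fractal percolation. Chayes [7] showed that this set contains no rectifiable curve. Buczolich, Järvenpää, Järvenpää, Keleti and Pöyhtäri [6] proved that it is purely unrectifiable for every retention probability less than 1. Their proof uses the fact that holes appear at every place and scale with probability bounded below. A superprocess does not have this property. Holes are unlikely where the local mass is large, and for $\beta<1$ the local mass has heavy tails and polynomially large peaks [3]. We also mention Pemantle's theorem that a planar Brownian path contains no segment [21], and the recent work [17] on intersections of fractal sets with rectifiable curves.

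In the critical dimension

$$d=2/\beta\tag{1.2}$$

the analogy with fractal percolation fails. The reason can be described informally. At a fixed point, the smoothed density of $X$, regarded as a function of the logarithm of the scale, resembles a critical branching process and dies out. An extra growth rate slightly larger than $1/n$ at the $n$th scale would let it survive. We produce this growth by cutting a curve into blocks and displacing a block with higher probability when the mass around it has just decreased. The slopes of the displacements are square summable. Since they are multiples of Haar functions, the length of the curve stays finite.

Multiscale choices between nearby paths go back to work on matchings [2, 19], and Ding and Goswami [12] used them for first passage percolation in a log-correlated Gaussian field. Our field is not Gaussian, and for $\beta<1$ it has no variance. We therefore measure the gain by a Laplace transform version of the codifference. Two-sided codifference bounds derived from the nonadditivity of the power $1+\beta$ were obtained in [4, Section 4] for the occupation time limit of a branching system. Lemma 3.1 is a bound of that kind.

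For $d>2/\beta$ we show that the local number of ancestors decays exponentially on average along every $C^1$ curve. As in [6], we use the density theorem and the near straightness of the curve at small scales. Very large families are treated by a coarse-graining of the type used for greedy lattice animals [8].

We use the following notation. The Brownian transition density is $p_t$, and $T_t\mu(x)=\int p_t(x-y)\mu(dy)$. Under $E_y$, $B$ is a Brownian motion started at $y$. We write $|\mu|$ for total mass, $|A|$ for Lebesgue measure, $\|\cdot\|$ for the supremum norm, $\mathcal H^1$ for length, and $e_1,\dots,e_d$ for the standard basis. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $d$ and $\beta$.

The theorems are stated in Section 2 and proved in Sections 3 and 4.

## 2. Results

Throughout, $t>0$ is fixed and $X_0=\mu$ is a finite measure.

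**DEFINITION 2.1.** A set $F\subset\mathbb R^d$ is *purely unrectifiable* if $\mathcal H^1(F\cap\gamma([0,1]))=0$ for every Lipschitz map $\gamma:[0,1]\to\mathbb R^d$.

Our first theorem covers the critical and the lower dimensions.

**THEOREM 2.2.** *Assume $d\le2/\beta$. Almost surely, for every open set $O$ that meets $S_t$ and every $\delta\in(0,1)$, there is a $C^1$ arc $\Gamma\subset O$ such that*

$$\mathcal H^1(\Gamma\cap S_t)\ge(1-\delta)\,\mathcal H^1(\Gamma)>0 .$$

**REMARK 2.3.** (a) The substance of the theorem is the case (1.2). It occurs in every dimension $d\ge2$, with $\beta=2/d$. For $d<2/\beta$ the result is elementary, and we include it for completeness.

(b) Under (1.2) the arc must depend on the realization. Points are not hit, so by Fubini's theorem $S_t$ has zero volume and almost surely meets any given rectifiable curve in zero length.

The second theorem shows that the range of dimensions in Theorem 2.2 is exact.

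**THEOREM 2.4.** *Assume $d>2/\beta$. Then $S_t$ is almost surely purely unrectifiable.*

These theorems also determine the behavior of typical Lipschitz functions on the support. Here "typical" refers to Baire category in the space of 1-Lipschitz functions on $[0,1]^d$ with the uniform metric. Dymond and Maleva [14, Theorems 2.1 and 2.2] proved the following for an analytic set $A\subset(0,1)^d$. If $A$ is contained in a purely unrectifiable $F_\sigma$ set, a typical function is differentiable at no point of $A$. Otherwise, a typical function is differentiable at some point of $A$. Applying this to the $F_\sigma$ set $S_t\cap(0,1)^d$ gives the next statement.

**COROLLARY 2.5.** *Almost surely on the event $S_t\cap(0,1)^d\neq\emptyset$, a typical 1-Lipschitz function has a point of differentiability in $S_t\cap(0,1)^d$ if $d\le2/\beta$, and has none if $d>2/\beta$.*

**REMARK 2.6.** (a) A continuum of finite length is a Lipschitz image of an interval. Hence, for $d>2/\beta$, every nondegenerate continuum in $S_t$ has infinite length. This applies to ordinary super-Brownian motion in $\mathbb R^3$.

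(b) We do not settle the problem of total disconnectedness for $\beta=1$, $d=2,3$. The set $\Gamma\cap S_t$ in Theorem 2.2 may be a Cantor set.

(c) For $d=2/\beta\ge3$, we do not know whether $S_t$ can meet a two-dimensional Lipschitz surface in positive area.

## 3. Proof of Theorem 2.2

We first collect some standard properties of $X$ (see [9, 20]). The process is càdlàg and has no fixed times of discontinuity. For every $r>0$,

$$A\mapsto r^{-2/\beta}X_{r^2t}(rA),\quad t\ge0,\quad\text{is again a process satisfying (1.1).}\tag{3.1}$$

There are finite measures $\mathbb N_{t,y}$ on the nonzero finite measures such that

$$V_t\varphi(y)=\int\big(1-e^{-\langle\nu,\varphi\rangle}\big)\,\mathbb N_{t,y}(d\nu).\tag{3.2}$$

Thus $X_t$ is the sum of the finitely many points ("clusters") of a Poisson process with intensity $\int\mathbb N_{t,y}\,\mu(dy)$.

The Feynman–Kac formula applied to (1.1) gives

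$$\exp\Big\{-\int_0^t\|T_s\varphi\|^\beta ds\Big\}\,T_t\varphi\le V_t\varphi\le T_t\varphi .\tag{3.3}$$

Put $\mathcal K_t(\varphi)=(1+\beta)\int_0^t(V_{t-s}\varphi)^\beta(B_s)\,ds$. Differentiating $V_t(\varphi+zg)$ at $z=0+$ and using the Feynman–Kac formula again, we have, for bounded $g\ge0$,

$$\int\langle\nu,g\rangle e^{-\langle\nu,\varphi\rangle}\,\mathbb N_{t,y}(d\nu)=E_y\big[g(B_t)e^{-\mathcal K_t(\varphi)}\big],\tag{3.4}$$

$$E_\mu\big[\langle X_t,g\rangle e^{-\langle X_t,\varphi\rangle}\big]=e^{-\langle\mu,V_t\varphi\rangle}\int E_y\big[g(B_t)e^{-\mathcal K_t(\varphi)}\big]\mu(dy).\tag{3.5}$$

Let $\mathcal R$ be the class of closed sets $F$ such that $|\{u:(u,f(u))\in F\}|>0$ for some Lipschitz $f:\mathbb R\to\mathbb R^{d-1}$. This class is invariant under translations and dilations. A finite union of closed sets belongs to it if and only if one of the sets does.

The class $\mathcal R$ is Borel for the Fell topology. Indeed, restrict $u$ to $[-k,k]$, bound $|f|$ and its Lipschitz constant by $k$, and require measure at least $1/k$. By the Arzelà–Ascoli theorem and Fatou's lemma, this defines a closed class, and $\mathcal R$ is the union of these classes.

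A Lipschitz function agrees with a $C^1$ function outside a set of arbitrarily small measure [15, 3.1.16]. So $f$ may be taken of class $C^1$ in the definition of $\mathcal R$.

We begin with the codifference between the mass of a set and the smoothed density at a point.

**LEMMA 3.1.** *Let $U$ be a Borel set, $x\in\mathbb R^d$, $0<\lambda\le\theta$ and $\kappa=\theta^\beta\le1/8$. Put $\varphi=\theta1_U$, $g=\lambda p_1(\cdot-x)$ and*

$$I=V_1\varphi+V_1g-V_1(\varphi+g).$$

*Then $0\le I\le4\kappa V_1g$, and*

$$I(y)\le2\kappa\lambda\int_0^1\!\!\int p_s(y-w)\,\big(T_{1-s}1_U(w)\big)^\beta\,p_{2-s}(w-x)\,dw\,ds .\tag{3.6}$$

*If $U$ contains the open unit ball centered at $x$, then*

$$I(y)\ge(c\kappa-\lambda^\beta)\lambda\qquad\text{for }|y-x|\le1.\tag{3.7}$$

PROOF. By (3.2),

$$I(y)=\int\big(1-e^{-\langle\nu,\varphi\rangle}\big)\big(1-e^{-\langle\nu,g\rangle}\big)\,\mathbb N_{1,y}(d\nu)\ge0 .$$

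Replacing the second factor by $\langle\nu,g\rangle$ increases the integral by at most $T_1g(y)-V_1g(y)$. By (3.3), this is at most $\lambda^{1+\beta}$. Writing $\mathcal K=\mathcal K_1(\varphi)$, we obtain from (3.4)

$$E_y\big[g(B_1)(1-e^{-\mathcal K})\big]-\lambda^{1+\beta}\le I(y)\le E_y[g(B_1)\mathcal K].$$

By (3.3), $\frac12T_s\varphi\le V_s\varphi\le T_s\varphi$ for $s\le1$. Hence $\mathcal K$ lies between $\kappa/2$ and $2\kappa$ times $\int_0^1(T_{1-s}1_U)^\beta(B_s)\,ds$.

The upper bound on $\mathcal K$ gives (3.6). It also gives $I\le2\kappa T_1g\le4\kappa V_1g$. Since $\mathcal K\le1$, we have $1-e^{-\mathcal K}\ge\mathcal K/2$. Therefore $I(y)+\lambda^{1+\beta}$ is at least $\kappa\lambda/4$ times the double integral in (3.6). Under the hypotheses of (3.7), that integral is bounded below by a positive constant. $\square$

In the next two statements we assume (1.2). Set

$$\varepsilon=\beta/30,\qquad\lambda_n=n^{-1/\beta},\qquad\theta_n=n^{(\varepsilon-1)/\beta},\qquad\kappa_n=\theta_n^\beta=n^{\varepsilon-1}.\tag{3.8}$$

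We describe one step of the construction, in rescaled units. Let $n^5\le R\le n^6$ and $\sigma=R^2-2$. Let $L$ be a segment of length at most $2n^{2/3}$, let $U$ be its open 1-neighborhood, and put $\varphi=\theta_n1_U$. Define

$$\mathcal E=\exp\{\langle X_\sigma,V_1\varphi\rangle-\langle X_{\sigma+1},\varphi\rangle\},\qquad G=\big\{\theta_n^{1+\beta}\langle X_\sigma,T_11_U\rangle\le n^{-2\varepsilon}\big\},$$

$$\pi=\tfrac12\min(\mathcal E,2)\ \text{ on }G,\qquad\pi=\tfrac12\ \text{ on }G^c.\tag{3.9}$$

The number $\pi\in[0,1]$ will be the probability of displacing the segment. It is the same for all points of $L$.

**LEMMA 3.2.** *Assume (1.2) and $|\mu|\le\exp(n^{3/2})$. Let $x_0\in L$, $|x_1-x_0|\le n/2$, and $Y_i=\lambda_nT_1X_{\sigma+1}(x_i)$ for $i=0,1$. If $n$ exceeds a constant depending only on $d$, then*

$$E_\mu\big[(1-\pi)e^{-Y_0}+\pi e^{-Y_1}\big]\le e^{-\lambda_{n-1}T_{R^2}\mu(x_0)}+Cn^{-1-\varepsilon}+C\kappa_n1_{\{\operatorname{dist}(x_1,U)<n^\varepsilon\}}.\tag{3.10}$$

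PROOF. We drop the index $n$ from $\lambda,\theta,\kappa$. Put $z=\lambda T_{R^2}\mu(x_0)$ and $g_i=\lambda p_1(\cdot-x_i)$, so that $Y_i=\langle X_{\sigma+1},g_i\rangle$.

First we note that

$$|\lambda T_\tau\mu(w)-z|\le n^{-2}(z+1)\qquad\text{if }|w-x_0|\le n,\quad R^2-2\le\tau\le R^2.\tag{3.11}$$

Indeed, if $|y-x_0|\le nR$, the logarithm of $p_\tau(w-y)/p_{R^2}(x_0-y)$ is $O(n^2/R)=O(n^{-3})$. If $|y-x_0|>nR$, both kernels are at most $e^{-n^2/4}$, and we use the bound on $|\mu|$.

Since $d\beta=2$, we have $\|T_sg_i\|^\beta\le1/(n(1+s))$, and so

$$\int_0^{\sigma+1}\|T_sg_i\|^\beta ds\le\frac{12\log n}{n}.\tag{3.12}$$

Together with (3.3) and (3.11), this yields

$$Ee^{-Y_i}\le\exp\Big\{-z\Big(1-\frac{13\log n}{n}\Big)+n^{-2}\Big\}.$$

If $z>n^\varepsilon$, this already proves (3.10). From now on we assume $z\le n^\varepsilon$. Since $\lambda_{n-1}/\lambda_n\le1+C/n$, the last bound gives

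$$Ee^{-Y_i}\le e^{-\lambda_{n-1}T_{R^2}\mu(x_0)}+C\,\frac{\log n}{n}\,ze^{-z}+Cn^{-2}.\tag{3.13}$$

The left-hand side of (3.10) equals

$$\tfrac12\big(Ee^{-Y_0}+Ee^{-Y_1}\big)+\tfrac12E\Big[1_G\big(\mathcal E-1-(\mathcal E-2)^+\big)\big(e^{-Y_1}-e^{-Y_0}\big)\Big].\tag{3.14}$$

We first remove the truncation. Let $q=n^\varepsilon$. By (3.3),

$$qV_1\varphi-V_1(q\varphi)\le(q\theta)^{1+\beta}T_11_U.$$

By the Markov property, $E[\mathcal E^q\mid X_\sigma]\le e$ on $G$. Consequently,

$$E\big[1_G(\mathcal E-2)^+\big]\le e\,2^{1-q}\le Cn^{-2}.\tag{3.15}$$

Next, let $I_i$ be the function of Lemma 3.1 corresponding to $x_i$, and put $\zeta_i=\langle X_\sigma,V_1g_i\rangle$. By (1.1),

$$H_i:=E\big[(\mathcal E-1)e^{-Y_i}\mid X_\sigma\big]=e^{-\zeta_i}\big(e^{\langle X_\sigma,I_i\rangle}-1\big).$$

Since $0\le\langle X_\sigma,I_i\rangle\le4\kappa\zeta_i\le\zeta_i/2$, it follows that

$$0\le e^{-\zeta_i}\langle X_\sigma,I_i\rangle\le H_i\le e^{-\zeta_i/2}\langle X_\sigma,I_i\rangle\le4\kappa .\tag{3.16}$$

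Thus the second term of (3.14) is at most

$$\tfrac12EH_1-\tfrac12EH_0+2\kappa P(G^c)+Cn^{-2}.\tag{3.17}$$

We estimate the three terms in turn, starting with $P(G^c)$. By (3.11), $\lambda T_{\sigma+1}\mu\le4n^\varepsilon$ on $U$. Also $|U|\le Cn^{2/3}$ and $\theta^{1+\beta}/\lambda=n^{-1+\varepsilon+1/30}$. Markov's inequality gives

$$P(G^c)\le n^{2\varepsilon}\theta^{1+\beta}\int_UT_{\sigma+1}\mu(w)\,dw\le Cn^{4\varepsilon+1/30-1/3}\le Cn^{-1/6}.$$

Hence $\kappa P(G^c)\le Cn^{-1-\varepsilon}$.

To bound $EH_0$ from below, use (3.16) and apply (3.5) at time $\sigma$ to the functions $V_1g_0$ and $I_0$. We have $\langle\mu,V_{\sigma+1}g_0\rangle\le z$, and $\mathcal K_\sigma(V_1g_0)\le1$ by (3.12). Therefore

$$EH_0\ge e^{-z-1}\int I_0(w)\,T_\sigma\mu(w)\,dw .$$

Since $\lambda^\beta=1/n=o(\kappa)$, (3.7) and (3.11) imply

$$EH_0\ge c\kappa\,ze^{-z}-Cn^{-2}.\tag{3.18}$$

Finally, $EH_1\le4\kappa$ in all cases. Suppose that $\operatorname{dist}(x_1,U)\ge n^\varepsilon$. By (3.16) and (3.6),

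$$EH_1\le2\kappa\int_0^1\!\!\int\lambda T_{\sigma+s}\mu(w)\,\big(T_{1-s}1_U(w)\big)^\beta\,p_{2-s}(w-x_1)\,dw\,ds .$$

For $|w-x_1|\le n/2$, the first factor is at most $4n^\varepsilon$ by (3.11). For $|w-x_1|\le n^\varepsilon/2$, the second factor is at most $Ce^{-cn^{2\varepsilon}}$. The region $|w-x_1|>n^\varepsilon/2$ has Gaussian measure at most $Ce^{-cn^{2\varepsilon}}$. The region $|w-x_1|>n/2$ has Gaussian measure at most $Ce^{-cn^2}$, and there the first factor is at most $\exp(n^{3/2})$. Hence $EH_1\le Cn^{-2}$ in this case.

Insert these estimates and (3.13) into (3.14) and (3.17). Because $\kappa=n^{\varepsilon-1}$, the gain (3.18) exceeds the term $Cn^{-1}(\log n)ze^{-z}$ of (3.13) for large $n$, up to an error $Cn^{-2}$. This proves (3.10). $\square$

We now iterate this step.

**PROPOSITION 3.3.** *Assume (1.2), and let $\delta>0$. There are $m>0$ and, on an extension of the probability space of $X$ under $P_{m\delta_0}$, a random 2-Lipschitz function $f:[0,1]\to\mathbb R$ such that*

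$$E\,\big|\{u\in[0,1]:ue_1+f(u)e_2\notin S_1\}\big|\le\delta .$$

PROOF. Fix a large integer $n_0$ and put $m=n_0^{1+1/\beta}$. Let $b_{n_0}=r_{n_0}=1$. For $n>n_0$, let $b_n$ be the largest number of the form $2^{-j}$ not exceeding $n^{-5}r_{n-1}$, and let $r_n=n^{-2/3}b_n$. Put $t_n=1-r_n^2$ and $R_n=r_{n-1}/r_n$. Then

$$n^5\le R_n\le n^6,\qquad r_n\ge n^{-6n},\qquad b_n\le b_{n-1}/2 .$$

A *block of generation $n$* is a dyadic subinterval $Q$ of $[0,1)$ of length $b_n$. To it we attach the tent function

$$h_Q(u)=n^{-5/9}\operatorname{dist}(u,\mathbb R\setminus Q)$$

and a uniform random variable $\omega_Q$ on $[0,1]$. These variables are independent of each other and of $X$. Let $\mathcal G_n$ be generated by $(X_s)_{s\le t_n}$ and the $\omega_Q$ of generations at most $n$.

We define $\mathcal G_n$-measurable functions $f_n$, starting from $f_{n_0}=0$, and write $\gamma_n(u)=ue_1+f_n(u)e_2$. The function $f_{n-1}$ will be affine on every block $Q$ of generation $n$. Call $Q$ *active* if $|f_{n-1}'|\le1$ on $Q$, and let $A_n$ be the union of the active blocks of generation $n$. Put $A_{n_0}=[0,1)$.

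By (3.1) and (1.2), conditionally on $\mathcal G_{n-1}$,

$$\widetilde X_s(\cdot)=r_n^{-d}X_{t_{n-1}+r_n^2s}(r_n\,\cdot)$$

is a process satisfying (1.1). Its time $R_n^2-1$ corresponds to time $t_n$ for $X$. For an active block $Q$, let $\pi_Q$ be given by (3.9) for $\widetilde X$, with $R=R_n$ and $L=r_n^{-1}\gamma_{n-1}(\overline Q)$. This segment has length at most $\sqrt2\,n^{2/3}$. Set

$$f_n=f_{n-1}+\sum_{Q\text{ active}}1_{\{\omega_Q<\pi_Q\}}\,h_Q .$$

The sets $A_n$ decrease, and $|f_n'|\le2$. The functions $f_n$ converge uniformly to a 2-Lipschitz function $f$. The derivatives $h_Q'$ are multiples of distinct Haar functions, so they are orthogonal. For every realization, therefore,

$$|[0,1)\setminus A_n|\le\int_0^1(f_{n-1}')^2\,du\le\sum_{j>n_0}j^{-10/9}\le9n_0^{-1/9}.\tag{3.19}$$

Let $D_n(x)=T_{r_n^2}X_{t_n}(x)$ and

$$\Phi_n=E\int_{A_n}e^{-\lambda_nD_n(\gamma_n(u))}\,du .$$

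In terms of $\widetilde X$,

$$D_{n-1}(r_nx)=T_{R_n^2}\widetilde X_0(x),\qquad D_n(r_nx)=T_1\widetilde X_{R_n^2-1}(x).$$

For $u$ in an active block $Q$, we apply Lemma 3.2 conditionally on $\mathcal G_{n-1}$, with

$$x_0=\gamma_{n-1}(u)/r_n,\qquad x_1=x_0+r_n^{-1}h_Q(u)e_2 .$$

The condition $|x_1-x_0|\le n/2$ holds because $h_Q/r_n\le n^{1/9}/2$. The condition on the mass fails with probability

$$P\big(|\widetilde X_0|>e^{n^{3/2}}\big)\le m\,r_n^{-d}e^{-n^{3/2}}\le n^{-2}.$$

Since $L$ has slope at most 1,

$$\operatorname{dist}(x_1,U)\ge\frac{h_Q(u)}{\sqrt2\,r_n}-1 .$$

So $\operatorname{dist}(x_1,U)<n^\varepsilon$ only for a proportion at most $6n^{\varepsilon-1/9}$ of the points of $Q$. As $3\varepsilon<1/9$, we have $\kappa_nn^{\varepsilon-1/9}\le n^{-1-\varepsilon}$. Integrating (3.10) over $A_n\subset A_{n-1}$ gives

$$\Phi_n\le\Phi_{n-1}+Cn^{-1-\varepsilon}.$$

Moreover, $\Phi_{n_0}\le\exp\{-n_0p_1(e_1)\}$. In view of (3.19), we can choose $n_0$ so large that

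$$E\int_0^1e^{-\lambda_nD_n(\gamma_n(u))}\,du\le\delta\qquad\text{for all }n\ge n_0.\tag{3.20}$$

It remains to pass to time 1. Let $c_d=2^{1+d/2}$ and $g=c_d\lambda_np_{r_n^2}(\cdot-x)$. By (1.2), $\int_0^{r_n^2}\|T_sg\|^\beta ds\le C/n$. For large $n$, (3.3) then gives

$$V_{r_n^2}g\ge\tfrac12c_d\lambda_np_{2r_n^2}(\cdot-x)\ge\lambda_np_{r_n^2}(\cdot-x).$$

Conditioning on $\mathcal G_n$ and using (3.20), we get

$$E\int_0^1\exp\big\{-c_d\lambda_nT_{r_n^2}X_1(\gamma_n(u))\big\}\,du\le\delta .$$

If $ue_1+f(u)e_2\notin S_1$, then $\gamma_n(u)$ eventually stays at a positive distance from $S_1$, and the integrand tends to 1. Fatou's lemma completes the proof. $\square$

We can now finish the proof of Theorem 2.2. We claim first that

$$P_{m\delta_0}(S_1\in\mathcal R)>0\qquad\text{for some }m>0.\tag{3.21}$$

For $d=2/\beta$ this follows from Proposition 3.3. For $d<2/\beta$, the integral $\int_0^1\|p_s\|^\beta ds$ is finite. By (3.3), for all $h>0$,

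$$E_{\delta_0}e^{-T_hX_1(x)}\le e^{-cp_{1+h}(x)}.$$

Letting $h\to0$ gives $P_{\delta_0}(x\notin S_1)<1$ for every $x$. Then (3.21) follows by Fubini's theorem on a line.

There are only finitely many clusters, so (3.21) implies that, for some $\rho<\infty$,

$$q_0:=\mathbb N_{1,0}\big(\operatorname{supp}\nu\cap\{|x|\le\rho\}\in\mathcal R\big)>0 .$$

By scaling and translation, the $\mathbb N_{h,y}$-measure of the event $\operatorname{supp}\nu\cap\{|x-y|\le\rho\sqrt h\}\in\mathcal R$ equals $q_0h^{-1/\beta}$.

Let $O_1$ be a closed ball and $O_2$ the concentric open ball of half the radius. For small $h$, the cluster representation at time $t-h$ gives

$$P_\mu\big(S_t\cap O_1\notin\mathcal R\mid X_{t-h}\big)\le\exp\{-q_0h^{-1/\beta}X_{t-h}(O_2)\}.$$

Hence

$$P_\mu\big(S_t\cap O_1\notin\mathcal R,\ X_{t-h}(O_2)\ge h^{1/(2\beta)}\big)\to0\qquad\text{as }h\to0 .$$

Almost surely, $\liminf_{h\to0}X_{t-h}(O_2)\ge X_t(O_2)$. It follows that $S_t\cap O_1\in\mathcal R$ almost surely on $\{X_t(O_2)>0\}$.

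This holds simultaneously for all balls with rational center and radius. Thus every open set $O$ that meets $S_t$ contains a subset of $S_t$ of positive length lying on a $C^1$ graph. A sufficiently short arc of that graph around a density point of the subset has the required property. $\square$

## 4. Proof of Theorem 2.4

By (3.1) we may take $t=1$. Up to a set of zero length, a rectifiable curve is covered by countably many $C^1$ graphs over the coordinate axes [15, 3.2.29]. Since $\mu$ is arbitrary and the coordinates can be permuted, it suffices to show that $S_1\notin\mathcal R$ almost surely.

We use the reduced tree, that is, the system of ancestors of the mass present at time 1. This representation is known [10, 13], and we include a short verification. Put $a_s=(\beta(1-s))^{-1/\beta}$ for $0\le s<1$. Let $Z=(Z_s)_{s<1}$ be a branching Brownian motion started from a Poisson measure with intensity $a_0\mu$. At time $s$ each particle branches at rate $1/(1-s)$, with offspring generating function

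$$z+\beta^{-1}\big[(1-z)^{1+\beta}-(1-z)\big].$$

There are always at least two offspring, and the mean is $1+1/\beta$. Hence the descendants at time $s'$ of a particle located at $y$ at time $s$ have mean density

$$(a_{s'}/a_s)\,p_{s'-s}(\cdot-y).\tag{4.1}$$

For a number $\rho\ge6$, to be chosen later, put $r_n=\rho^{-n}$, $t_n=1-r_n^2$ and

$$M_n(x)=\int e^{-|x-y|/r_n}\,Z_{t_n}(dy),\qquad n\ge0 .$$

**LEMMA 4.1.** *As $s\uparrow1$, $Z_s/a_s$ converges vaguely, almost surely, to a random measure $W$ with the law of $X_1$. Almost surely,*

$$\liminf_{n\to\infty}n^{-1}\log M_n(x)\ge0\qquad\text{for every }x\in\operatorname{supp}W.\tag{4.2}$$

PROOF. Let $\varphi\ge0$ be continuous with compact support. By (4.1), $\langle Z_s,T_{1-s}\varphi\rangle/a_s$ and $|Z_s|/a_s$ are nonnegative martingales. Since $\|T_{1-s}\varphi-\varphi\|\to0$, the limit $W$ exists.

Fix $s'<1$ and a measurable $g$ with $0\le g\le1$. For a single particle at $(s,y)$, let $1-w(s,y)$ be the expectation of $\prod(1-g(y'))$, the product being taken over its descendants at time $s'$. Conditioning on the first branching shows that $w$ is the mild solution of

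$$\partial_sw+\tfrac12\Delta w=a_s^\beta(w^{1+\beta}-w),\qquad w(s',\cdot)=g .$$

As $da_s/ds=a_s^{1+\beta}$, it follows that $a_sw(s,\cdot)=V_{s'-s}(a_{s'}g)$. Therefore, as $s'\uparrow1$,

$$Ee^{-\langle Z_{s'},\varphi\rangle/a_{s'}}=\exp\big\{-\big\langle\mu,V_{s'}\big[a_{s'}(1-e^{-\varphi/a_{s'}})\big]\big\rangle\big\}\to e^{-\langle\mu,V_1\varphi\rangle}.$$

This identifies the law of $W$.

Consider the particles at time $t_{n+1}$ that are farther than $n^{2/3}r_n$ from their ancestor at time $t_n$. Their expected number is at most $C|\mu|\rho^{2(n+1)/\beta}e^{-cn^{4/3}}$, which is summable. So, for all large $n$, every particle at a time $t_j$, $j\ge n$, is within $Cn^{2/3}r_n$ of a particle of $Z_{t_n}$. The same is then true of every point of $\operatorname{supp}W$. This gives $M_n\ge e^{-Cn^{2/3}}$ on $\operatorname{supp}W$, and (4.2) follows. $\square$

We next compare $M_{n+1}$ with $M_n$. Condition on $Z$ up to time $t_n$, and measure distances in units of $r_n$. For $k\in\mathbb Z^d$, let $N_k$ be the number of particles at time $t_n$ in the cube $k+[0,1)^d$. Let $\xi_k$ be the counting measure of their descendants at time $t_{n+1}$, divided by $N_k$, with $\xi_k=0$ if $N_k=0$.

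The measures $\xi_k$ are conditionally independent. By (4.1), the conditional mean of $\xi_k$ has a density bounded by $C\rho^{2/\beta}e^{-3|y-k|}$. Define

$$Y_k(x)=e^{|x-k|}\int e^{-\rho|x-y|}\,\xi_k(dy),\qquad A_k=\int e^{2|y-k|}\,\xi_k(dy).$$

The triangle inequality gives

$$Y_k(x)\le A_ke^{-|x-k|},\qquad Y_k(x)\le e^{2\rho|x-x'|}Y_k(x').\tag{4.3}$$

With expectations understood conditionally, it also gives

$$EA_k\le C\rho^{2/\beta},\qquad EY_k(x)\le C\rho^{2/\beta-d}e^{-2|x-k|}.\tag{4.4}$$

Put $\Lambda=e^{1+\sqrt d}$ and $\eta=1/(12e\Lambda)$. Since $d>2/\beta$, we can fix $\rho$ so large that

$$\sum_kEY_k(x)\le\eta\qquad\text{for all }x.\tag{4.5}$$

This is the only use of the assumption on the dimension.

For every $k$ we have $N_ke^{-|x-k|}\le e^{\sqrt d}M_n(r_nx)$. Hence

$$M_{n+1}(r_nx)=\sum_kN_ke^{-|x-k|}Y_k(x)\le e^{\sqrt d}M_n(r_nx)\sum_kY_k(x).$$

Define the continuous function $\Psi_n\ge0$ by

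$$\Psi_n(r_nx)=\log\Big(1+\Lambda\sum_kY_k(x)\Big).$$

On the event $Z_0\ne0$, all the $M_n$ are positive, and

$$\log M_{n+1}\le\log M_n-1+\Psi_n .\tag{4.6}$$

**PROPOSITION 4.2.** *Fix $u_1<u_2$ and $K<\infty$. Almost surely, for every $C^1$ function $f:[u_1,u_2]\to\mathbb R^{d-1}$ with $|f|\le K$ and $|f'|\le K$,*

$$\limsup_{n\to\infty}\int_{u_1}^{u_2}\Psi_n(u,f(u))\,du\le\frac{u_2-u_1}{2}.$$

PROOF. In this proof constants may also depend on $\rho,K,u_1,u_2$ and $\mu$, but not on $f$ or $n$. In units of $r_n$ the graph is

$$\gamma(u)=\big(u,f(r_nu)/r_n\big),\qquad u\in\Delta:=[u_1/r_n,u_2/r_n].$$

The interval $\Delta$ has length $L=(u_2-u_1)\rho^n$. For an integer $j_0\ge1$, subadditivity of $\log(1+\cdot)$ and (4.3) give

$$\int_\Delta\Psi_n(r_n\gamma(u))\,du\le\Sigma_1+\Sigma_2,$$

where

$$\Sigma_1=\sum_{k:\,A_k\ge e^{j_0}}\int_\Delta\log\big(1+\Lambda A_ke^{-|\gamma(u)-k|}\big)\,du,\qquad\Sigma_2=\Lambda\sum_{k:\,A_k<e^{j_0}}\int_\Delta Y_k(\gamma(u))\,du .$$

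We start with $\Sigma_1$. Let

$$\mathcal C_j=\{k:e^j\le A_k<e^{j+1}\},\qquad J_j=\lceil e^{j/(2d)}\rceil .$$

By (4.4), the unconditional mean of $\sum_kA_k$ is at most $CE|Z_{t_n}|\le Ce^{Cn}$. By the Borel–Cantelli lemma, for all large $n$ the sets $\mathcal C_j$ with $j>n^2$ are empty.

Fix $1\le j\le n^2$, and write $J=J_j$ and $N=\lceil L/J\rceil$. Divide $\Delta$ into $N$ equal intervals, and round the values of $\gamma$ at the endpoints to $J\mathbb Z^d$. As $f$ varies, this produces at most $e^{C(n+N)}$ sequences. The $J$-neighborhood of the graph is covered by the balls of radius $CJ$ centered at the points of its sequence.

For a given sequence, these balls contain at most $CNJ^d$ points of $\mathbb Z^d$. Conditionally, such points belong to $\mathcal C_j$ independently, each with probability at most $Ce^{-j}$. The number $\chi$ of those that do thus has mean at most $CN$, and so $Ee^\chi\le e^{CN}$.

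Choose $C_1$ large enough. A union bound then shows that, outside an event of probability $e^{-n}$, every admissible graph has at most $C_1(N+n)$ points of $\mathcal C_j$ within distance $J$. Since $\sum_nn^2e^{-n}<\infty$, almost surely this holds for all $1\le j\le n^2$ once $n$ is large.

Each $k\in\mathcal C_j$ contributes to $\Sigma_1$ at most

$$\int_{\mathbb R}\log\big(1+\Lambda e^{j+1-|u-k_1|}\big)\,du\le Cj^2 .$$

The points of $\mathcal C_j$ farther than $J_j$ from the graph contribute in total at most

$$L\sup_x\sum_{|k-x|>J_j}\Lambda e^{j+1-|x-k|}\le CLe^{j-J_j/2}.$$

Consequently,

$$\Sigma_1\le CL\sum_{j\ge j_0}\big(j^2/J_j+e^{j-J_j/2}\big)+Cn^7 .$$

The series converges, and $C$ does not depend on $j_0$. We fix $j_0$ so that, almost surely, for all large $n$ and all admissible $f$,

$$\Sigma_1\le L/8+Cn^7.\tag{4.7}$$

We turn to $\Sigma_2$. Let $\ell\ge1$ be an integer, and divide $\Delta$ into $N=\lceil L/\ell\rceil$ equal intervals. Round the values of $f(r_n\cdot)/r_n$ at the endpoints to the lattice $(4\rho d)^{-1}\mathbb Z^{d-1}$, and interpolate linearly. Denote the resulting polygonal graph by $\bar\gamma$. As $f$ varies, at most $e^{Cn}(C\ell)^{dN}$ polygons occur.

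For one such polygon, the variables

$$\chi_k=1_{\{A_k<e^{j_0}\}}\int_\Delta Y_k(\bar\gamma(u))\,du$$

are conditionally independent. By (4.3) they take values in $[0,b]$, where $b=2e^{j_0}$. By (4.5) their means sum to at most $\eta L$. Since $Ee^{\chi_k/b}\le\exp\{(e-1)E\chi_k/b\}$, we obtain

$$P\Big(\sum_k\chi_k>3\eta L\Big)\le e^{-\eta L/b}.$$

Fix $\ell$ so large that $d\ell^{-1}\log(C\ell)\le\eta/(2b)$. Since $L$ grows exponentially in $n$, the union bound over all polygons is summable in $n$. Almost surely, therefore, $\sum_k\chi_k\le3\eta L$ for all polygons once $n$ is large.

Now let $f$ be given. For large $n$, the oscillation of $f'$ on intervals of length $\ell r_n$ is at most $1/(4\rho\ell)$. Then $|\gamma-\bar\gamma|\le1/(2\rho)$ on $\Delta$, and the second inequality in (4.3) gives

$$\Sigma_2\le3e\Lambda\eta L=L/4 .\tag{4.8}$$

Adding (4.7) and (4.8) and multiplying by $r_n$ proves the proposition. $\square$

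We complete the proof of Theorem 2.4 on the almost sure event where (4.2) holds and Proposition 4.2 holds for all rational $u_1<u_2$ and all integers $K$. Suppose that $\operatorname{supp}W\in\mathcal R$. By the Lebesgue density theorem, there are a $C^1$ function $f$ and rational numbers $u_1<u_2$ such that the set

$$F=\{u\in[u_1,u_2]:(u,f(u))\in\operatorname{supp}W\}$$

has measure greater than $(u_2-u_1)/2$. For $u\in F$, summing (4.6) and using (4.2) gives

$$\liminf_{N\to\infty}\frac1N\sum_{n<N}\Psi_n(u,f(u))\ge1 .$$

By Fatou's lemma and Proposition 4.2,

$$|F|\le\liminf_{N\to\infty}\frac1N\sum_{n<N}\int_{u_1}^{u_2}\Psi_n(u,f(u))\,du\le\frac{u_2-u_1}{2},$$

a contradiction. Thus $\operatorname{supp}W\notin\mathcal R$ almost surely. Since $W$ has the law of $X_1$, the theorem is proved. $\square$
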